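\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem{assumption}{Assumption}
\newtheorem{remark}{Remark}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}

\title{Simultaneous Confidence Bands of Pointwise Length\\ for Kernel Ridge Regression}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Confidence bands are constructed for a regression function and its derivatives, for any kernel whose reproducing kernel Hilbert space is equivalent to a Sobolev space. The bands cover at all points simultaneously, uniformly over a ball of that space. Yet their expected average length is that of the shortest interval valid at a single point, up to a factor that is bounded in the sample size and tends to one with the confidence level. The customary logarithmic price of simultaneity therefore need not be paid. We also find the exact asymptotic minimax risk in the uniform norm, and show that it equals one half of a critical value of the modulus of continuity. Finally, we determine the price of simultaneity over the Besov scale. It stays bounded for every finite integrability index and diverges for H\"older classes.
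\end{abstract}

\section{Introduction}

We study the regression model
\begin{equation}\label{model}
y_i=f(x_i)+e_i,\qquad i=1,\ldots,n,
\end{equation}
where $x_1,\dots,x_n$ lie in $\Omega\subset\mathbb{R}^d$ and the errors are independent $N(0,\sigma^2)$ variables with $\sigma>0$. Let $\cH$ be the reproducing kernel Hilbert space (RKHS) of a kernel $K$. For $\lambda>0$, the kernel ridge regression (KRR) estimator is
\[
\hat f_\lambda:=\operatorname*{argmin}_{u\in\cH}\ \frac1n\sum_{i=1}^n(y_i-u(x_i))^2+\lambda\|u\|_\cH^2 .
\]
The object of inference is a partial derivative $F:=D^\alpha f$, where $\alpha=0$ is allowed. When $\cH$ is a Sobolev space of order $m$, the rates are governed by
\[
\delta:=1-\frac{d+2|\alpha|}{2m}.
\]

Tuo and Zou \cite{TZ} showed that the plug-in estimator $D^\alpha\hat f_\lambda$ has error of order $n^{-\delta/2}$ at a point when $\lambda\asymp n^{-1}$, and derived confidence intervals of that length. They also showed that the best uniform error has the larger order $(n^{-1}\log n)^{\delta/2}$, and they left the construction of sharp uniform confidence bands as an open problem. These two rates suggest that a band must be longer than a pointwise interval by a power of $\log n$. We show that this is true only on a vanishing part of the domain.

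\subsection{Problem of Interest and Overview of Our Results}

Fix $R>0$ and let $\cF:=\{f\in\cH:\|f\|_\cH\le R\}$. A \emph{band} is a family of data-dependent intervals $I(x)$, $x\in\Omega$, with lengths $|I(x)|$. It is \emph{honest} at level $1-\gamma$ if
\begin{equation}\label{honest}
\inf_{f\in\cF}\PP_f\{F(x)\in I(x)\text{ for all }x\in\Omega\}\ge1-\gamma .
\end{equation}
It is \emph{pointwise honest} if $\inf_{f\in\cF}\PP_f\{F(x)\in I(x)\}\ge1-\gamma$ for each $x$ separately. We write $z$ for the upper $\gamma$-quantile of $N(0,1)$. Our main results are the following.

\begin{enumerate}
\item \emph{Simultaneous coverage costs no logarithm.} We construct an honest band whose expected average length exceeds that of the best pointwise honest band by a factor of at most $1+C/z$, where $C$ does not depend on $n$ or $\gamma$ (Theorems \ref{th:upper} and \ref{th:lower}). The band is the envelope of a short piece of the regularization path $\lambda\mapsto D^\alpha\hat f_\lambda$, padded by a pointwise half-length.

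\item \emph{The uniform minimax risk is found exactly.} It equals $(\frac12+o(1))\varepsilon_n$, where $\varepsilon_n$ is defined by a scalar equation involving the kernel and the design (Theorem \ref{th:exact}). No stationarity is needed, and boundary effects are included. One band is optimal in both its average and its largest length; see Table \ref{tab}.

\item \emph{The logarithm belongs to H\"older classes.} Over a Besov ball with integrability index $p\in[1,\infty]$, the factor $\log n$ in the optimal average length is replaced by $\min\{p,\log n\}$ (Theorem \ref{th:besov}).
\end{enumerate}

All three results rest on one observation. The bias of KRR can be large at any given point, but for a given $f$ it is large at only a few points. A multiplicity correction is needed only among those points, and it can be made without knowing where they are.

\begin{table}[h]
\centering\small
\begin{tabular}{l|c|c}
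\hline
 & Expected average length & Largest length\\ \hline
Conventional KRR band & $\asymp(n^{-1}\log n)^{\delta/2}$ & $\asymp(n^{-1}\log n)^{\delta/2}$\\
Band of Corollary \ref{co:both} & $\le 2(1+C/z)\,\bar\omega$ & $(1+o(1))\varepsilon_n$\\
Any honest band, at $f=0$ & $\ge2(1-0.4/z)\,\bar\omega$ & $\ge(1-o(1))\varepsilon_n$\\ \hline
\end{tabular}
\caption{Lengths of bands at a fixed level. Here $\bar\omega\asymp n^{-\delta/2}$ is the average over $\Omega$ of the modulus $\omega_x(z)$ in (\ref{modulus}), and $\varepsilon_n\asymp(n^{-1}\log n)^{\delta/2}$. The first lower bound holds even for pointwise honest bands. The second holds with probability at least $1-2\gamma-o(1)$.}
\label{tab}
\end{table}

Section \ref{sec:related} reviews earlier work, and Section \ref{sec:BV} sets up the bias and the variance. Section \ref{sec:main} contains the main results. An explicit constant is computed in Section \ref{sec:example}, and Besov classes are treated in Section \ref{sec:other}. All proofs are in the Supplementary Material.

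\subsection{Related Work}\label{sec:related}

\textit{Bands for KRR.} Uniform inference for smoothing splines, KRR and related estimators is studied in \cite{SC,YBP,SV,CCL}, and recent uniform error bounds appear in \cite{HL}. In the tradition of \cite{BR,CCK}, bands are calibrated by the supremum of the noise process, so they carry a multiplicity factor at every point. Shorter bands are known when simultaneous coverage is weakened to coverage of most points \cite{Wahba,CLM}. We keep the full requirement (\ref{honest}).

\textit{Optimal lengths.} For one linear functional, the modulus of continuity determines the minimax risk and the length of honest intervals \cite{Donoho,Low,AK}, and ridge estimators are minimax among linear estimators \cite{Li}. Lemma \ref{le:mod} is a quantitative form of this duality. Theorem \ref{th:lower} is Pratt's argument \cite{Pratt}, as used in \cite{AK}, and is included as the benchmark. Lower bounds for the uniform width of bands are given in \cite{GW}. Our coverage proof lets the critical value depend on the true function. This idea is familiar from the partitioning principle \cite{FS} and from locally simultaneous inference \cite{ZF}. The comparison of estimators along a smoothing path goes back to Lepski \cite{Lepski}.

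\textit{Exact constants in the uniform norm.} For H\"older classes the exact minimax risk is known \cite{Kor,Donoho2,Bertin}. For univariate Sobolev classes, Tsybakov \cite{Tsy} found the sharp constant for adaptive estimation and bounded its ratio to the minimax risk, and Lepski and Tsybakov \cite{LT} found the exact detection boundary. The lower bound in Theorem \ref{th:exact} uses their device of one randomly located bump, with spatial localization replaced by a Bessel inequality. We are not aware of a matching upper bound for general smoothness, even when $d=1$.

\section{Bias and Variance}\label{sec:BV}

Write $\|u\|_n^2:=n^{-1}\sum_iu(x_i)^2$, and let $T$ be the positive operator on $\cH$ with $\langle Tu,u\rangle_\cH=\|u\|_n^2$. Put
\[
\|u\|_\lambda^2:=\|u\|_n^2+\lambda\|u\|_\cH^2=\langle(T+\lambda)u,u\rangle_\cH .
\]
Let $g_x\in\cH$ represent the functional $u\mapsto D^\alpha u(x)$, and set $G_{x,\lambda}:=(T+\lambda)^{-1}g_x$. Since $\hat f_\lambda=(T+\lambda)^{-1}n^{-1}\sum_iy_iK(\cdot,x_i)$, we have
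\[
D^\alpha\hat f_\lambda(x)=F(x)+b_\lambda(x)+Z_\lambda(x).
\]
The bias and the noise term are
\[
b_\lambda(x)=-\lambda\langle G_{x,\lambda},f\rangle_\cH,\qquad Z_\lambda(x)=\sum_iW_{x,\lambda,i}\,e_i,\qquad W_{x,\lambda}:=n^{-1}(G_{x,\lambda}(x_i))_{i\le n}.
\]
The worst-case bias over $\cF$ and the standard deviation are
\[
B(x,\lambda):=R\lambda\|G_{x,\lambda}\|_\cH,\qquad S(x,\lambda):=\sigma n^{-1/2}\|G_{x,\lambda}\|_n .
\]
Lengths will be measured against the modulus of continuity
\begin{equation}\label{modulus}
\omega_x(t):=\max\{D^\alpha f(x):\ f\in\cF,\ \|f\|_n\le\sigma tn^{-1/2}\}.
\end{equation}
This function of $t\geq 0$ is nonnegative, nondecreasing and concave. Hence
\begin{equation}\label{conc}
\omega_x(ct)\le c\,\omega_x(t)\qquad\text{for }c\ge1 .
\end{equation}

\section{Main Results}\label{sec:main}

\subsection{Assumptions}

\begin{assumption}\label{as:H}
The set $\Omega$ is convex and compact with non-empty interior, and $m>d/2+|\alpha|$ is a real number. Up to equivalence of norms, $\cH$ is either $H^m(\Omega)$ or the periodic Sobolev space of order $m$ on $\Omega=[0,1]^d$.
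\end{assumption}

Thus $0<\delta<1$. Mat\'ern kernels satisfy Assumption \ref{as:H}. We assume nothing about eigenfunctions or about the spatial decay of $G_{x,\lambda}$.

\begin{assumption}\label{as:X}
The design is fixed, and $\|u\|_{1/n}^2\asymp\|u\|_{L_2}^2+n^{-1}\|u\|_\cH^2$ for all $u\in\cH$, with constants independent of $n$.
\end{assumption}

Assumption \ref{as:X} is weaker than the design condition of \cite{TZ}. It holds for quasi-uniform designs. It also holds with probability tending to one for independent draws from a density bounded away from zero and infinity, and our results then apply conditionally on the design. See Section \ref{sec:designs}.

Unless stated otherwise, constants depend only on $\Omega,m,\alpha,\sigma,R$ and the constants in the two assumptions.

\begin{lemma}\label{le:mod}
Under Assumptions \ref{as:H} and \ref{as:X}, there is a constant $t_0\geq 1$ such that the following holds for large $n$, all $x\in\Omega$ and all $t_0\le t\le\log n$. There is $\lambda=\lambda_x(t)\asymp t^2/n$ with
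\[
\omega_x(t)=B(x,\lambda)+tS(x,\lambda),\qquad B(x,\lambda)\asymp tS(x,\lambda)\asymp(t^2/n)^{\delta/2}.
\]
The maximum in (\ref{modulus}) is attained at $RG_{x,\lambda}/\|G_{x,\lambda}\|_\cH$, whose empirical norm is $\sigma tn^{-1/2}$.
\end{lemma}

By (\ref{conc}), $\omega_x(t)\asymp(t^2/n)^{\delta/2}$ also holds for $1\le t\le t_0$.

\subsection{Upper Bounds}

We begin with a coverage bound that needs neither assumption.

\begin{proposition}\label{pr:cover}
Let $F_j=F+b_j+Z_j$, $0\le j\le J$, be estimators of a function $F$ on $\Omega$, with $b_j$ nonrandom. Let $w>0$ be a nonrandom function and $\cQ$ a finite cover of $\Omega$. For $j<J$, let $M_j$ be the number of $Q\in\cQ$ on which $|b_{j+1}|>w/2$ somewhere, and let $M_J:=|\cQ|$. Put
\begin{align*}
p_0&:=\max_Q\PP\{|b_0|+|Z_0|>w\text{ somewhere on }Q\},\\
p_j&:=\max_Q\PP\{|Z_j|>w/2\text{ somewhere on }Q\},\qquad j\ge1.
\end{align*}
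Then the band
\begin{equation}\label{band}
I(x):=\Big[\min_{j\le J}F_j(x)-w(x),\ \max_{j\le J}F_j(x)+w(x)\Big]
\end{equation}
contains $F(x)$ for all $x$ with probability at least $1-\sum_{j=0}^JM_jp_j$.
\end{proposition}

We apply this to the regularization path. Given constants $A>1$ and $C_0\ge t_0$, put $t:=z+C_0$ and $\mu:=t^2/n$. Let $J$ be the least integer with $A^{(J-1)(1-\delta)}\ge\log n$, so that $J\asymp\log\log n$. Take
\begin{equation}\label{choice}
w(x):=\omega_x(t),\qquad F_0(x):=D^\alpha\hat f_{\lambda_x(t)}(x),\qquad F_j:=D^\alpha\hat f_{A^j\mu}\quad(1\le j\le J).
\end{equation}

\begin{theorem}\label{th:upper}
Suppose Assumptions \ref{as:H} and \ref{as:X} hold. There are constants $A,C_0,C,n_0$ such that, for all $n\ge n_0$ and $n^{-1}\le\gamma\le0.1$, the band (\ref{band})--(\ref{choice}) has the following properties.
\begin{enumerate}
\item It is honest at level $1-\gamma$.
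\item For each $f\in\cF$,
\[
\E_f|I(x)|\le2(1+C/z)\,\omega_x(z)
\]
for all $x$ outside a set of volume at most $n^{-d/(2m)}(\log n)^C$.
\item $\displaystyle\sup_{f\in\cF}\E_f\int_\Omega|I(x)|\,dx\le2(1+C/z)\int_\Omega\omega_x(z)\,dx$.
\end{enumerate}
\end{theorem}

The mechanism is as follows. Cut $\Omega$ into cubes of side $\mu^{1/(2m)}$. There are polynomially many of them, but the bias of $F_{j+1}$ exceeds $w/2$ on only $O(A^{j+1})$ cubes, whatever $f\in\cF$ is. On those few cubes we fall back on $F_j$, whose noise shrinks geometrically in $j$. Only the smoothest estimator $F_J$ needs a correction for all the cubes, and its noise is small enough to absorb it. At a typical point all the $F_j$ nearly agree, so taking their envelope costs little.

\begin{remark}
For independent centered sub-Gaussian errors of variance $\sigma^2$, take $t=C_0z$. Theorem \ref{th:upper} then holds with $2(1+C/z)$ replaced by a constant, which also depends on the sub-Gaussian norm. The one change in the proof is indicated in Section \ref{sec:pfupper}.
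\end{remark}

\subsection{Lower Bounds}

\begin{theorem}\label{th:lower}
Let $\gamma<1/2$. For any design, every pointwise honest band satisfies, at $f=0$ and for every $x$,
\[
\E_0|I(x)|\ge2\Big(1-\frac1{z\sqrt{2\pi}}\Big)\omega_x(z).
\]
\end{theorem}

Let $L_{\rm sim}$ and $L_{\rm pt}$ be the infima of $\sup_{f\in\cF}\E_f\int_\Omega|I(x)|dx$ over honest and over pointwise honest bands. In the setting of Theorem \ref{th:upper}, the two theorems give
\begin{equation}\label{price}
1\le\frac{L_{\rm sim}}{L_{\rm pt}}\le1+\frac{C}{\sqrt{\log(1/\gamma)}},\qquad L_{\rm sim}\asymp\Big(\frac{\log(1/\gamma)}n\Big)^{\delta/2}.
\end{equation}
Thus the price of simultaneity is bounded at any fixed level, and it disappears along any sequence $\gamma_n\to0$ with $\gamma_n\ge1/n$.

\subsection{Discussion on the Tuning Parameters}

Proposition \ref{pr:cover} can be used to calibrate the band for a given kernel and design. Suppose $F$ is wanted on a finite set of points, and take the sets $Q$ to be singletons. Then $M_j\le4R^2\Lambda_j$ for $j<J$, where $\Lambda_j$ is the largest eigenvalue of the Gram matrix of the vectors $\lambda G_{x,\lambda}/w(x)$ at $\lambda=A^{j+1}\mu$. The $p_j$ are bounded by normal tail probabilities, with $B$ in place of $|b_0|$.

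By Theorem \ref{th:lower}, honest intervals must depend on $R$. If validity is required only for each fixed $f$, as in \cite{TZ}, the choice of $R$ does not matter.

\begin{corollary}\label{co:fixed}
Fix $\gamma\le0.1$, $R>0$ and any $f\in\cH$, not necessarily in $\cF$. The simultaneous coverage probability of the band in Theorem \ref{th:upper} tends to one.
\end{corollary}

\subsection{The Exact Uniform Risk}

For $\mu\le1$, let $\cQ_\mu$ consist of the non-empty intersections of $\Omega$ with the closed cubes of the grid of side $\mu^{1/(2m)}$. We call these sets \emph{cells}. For $Q\in\cQ_{1/n}$, define
\[
t_Q(\varepsilon):=\sup\Big\{t\ge0:\max_{x\in Q}\omega_x(t)\le\varepsilon\Big\},
\]
with $\sup\emptyset=0$. This is the smallest signal-to-noise ratio at which a member of $\cF$ exceeds height $\varepsilon$ in $Q$. The critical height is
\begin{equation}\label{crit}
\varepsilon_n:=\inf\Big\{\varepsilon>0:\sum_{Q\in\cQ_{1/n}}\exp\{-t_Q(\varepsilon)^2/2\}\le1\Big\}.
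\end{equation}
The sum weighs the difficulty of a region against its size. A thin boundary layer, for example, may be harder than the interior but contains fewer cells.

\begin{theorem}\label{th:exact}
Under Assumptions \ref{as:H} and \ref{as:X}, we have $\varepsilon_n\asymp(n^{-1}\log n)^{\delta/2}$ and the following.
\begin{enumerate}
\item Over all estimators, $\displaystyle\inf_{\tilde F}\sup_{f\in\cF}\E_f\|\tilde F-F\|_{L_\infty}=\big(\tfrac12+o(1)\big)\varepsilon_n$.
\item There is a band of constant length $(1+o(1))\varepsilon_n$ whose simultaneous coverage tends to one uniformly over $\cF$.
\item For fixed $\eta>0$, every honest band satisfies
\[
\PP_0\Big\{\sup_x|I(x)|\ge(1-\eta)\varepsilon_n\Big\}\ge1-2\gamma-o(1).
\]
\end{enumerate}
\end{theorem}

The optimal estimator combines three KRR fits. Fix a small $\eta>0$ and put $\varepsilon:=(1+\eta)^2\varepsilon_n$. Assign each $x$ to one cell $Q$ containing it, and write $t_Q=t_Q(\varepsilon)$. Let $F_-$, $F_*$ and $F_+$ be the plug-in estimators at $x$ with
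\[
\lambda=n^{-1},\qquad\lambda=\lambda_x(t_Q),\qquad\lambda=n^{-1}(\log n)^{1/(1-\delta)},
\]
respectively. Let $B_*$ and $S_*$ be the worst-case bias and standard deviation of $F_*$, and let $[\,\cdot\,]_c$ denote truncation to $[-c,c]$. At each $x$, set
\begin{equation}\label{est}
\tilde F:=\begin{cases}F_++[F_--F_+]_{\varepsilon/2}&\text{if }|F_*-F_+|\le t_QS_*+3\eta\varepsilon,\\ F_-&\text{otherwise.}\end{cases}
\end{equation}

The factor $\frac12$ again comes from the sparsity of the bias. Adding the worst-case bias to a simultaneous noise bound gives the half-length $B_*+t_QS_*$, whose maximum is $\varepsilon$. Large bias and extreme noise, however, almost never occur in the same cell. Intersecting the bands of Theorems \ref{th:upper} and \ref{th:exact} gives the following result.

\begin{corollary}\label{co:both}
For fixed $\gamma\le0.1$, there is a band with coverage at least $1-\gamma-o(1)$ uniformly over $\cF$ that satisfies parts 2 and 3 of Theorem \ref{th:upper} and has length at most $(1+o(1))\varepsilon_n$ everywhere.
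\end{corollary}

\section{An Example}\label{sec:example}

For a stationary kernel on the torus, (\ref{crit}) can be solved in closed form.

\begin{corollary}\label{co:torus}
Let $\cH$ consist of the periodic functions on $[0,1]^d$ with finite norm $\|f\|_\cH^2=\sum_{k\in\mathbb{Z}^d}(1+|2\pi k|^2)^m|f_k|^2$, where the $f_k$ are the Fourier coefficients and $m>d/2+|\alpha|$. Let the design be the regular grid with $n=M^d$ points. Then
\[
\inf_{\tilde F}\sup_{f\in\cF}\E_f\|\tilde F-F\|_{L_\infty}\sim\frac12\left(\frac{\kappa}{\delta^\delta(1-\delta)^{1-\delta}}\right)^{1/2}R^{1-\delta}\left(\frac{d\sigma^2\log n}{mn}\right)^{\delta/2},
\]
where $\kappa:=(2\pi)^{-d}\int_{\mathbb{R}^d}\xi^{2\alpha}(1+|\xi|^{2m})^{-1}d\xi$.
\end{corollary}

For $d=1$ and $\alpha=0$, we have $\kappa=1/\{2m\sin(\pi/(2m))\}$. Corollary \ref{co:torus} is a uniform-norm counterpart of Pinsker's constant for Sobolev ellipsoids.

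\section{Other Smoothness Classes}\label{sec:other}

Proposition \ref{pr:cover} is not tied to KRR, and it lets us locate the source of the logarithm. Let $\Omega=[0,1]^d$, $\nu>0$ and $\ell:=\lfloor\nu+d\rfloor+1$. For a cube $Q$, let $E(f,Q)$ be the error of best uniform approximation of $f$ on $Q$ by polynomials of degree less than $\ell$. For $1\le p\le\infty$, let $\mathcal{B}_p$ be the set of continuous $f$ such that
\[
\|(E(f,Q))_Q\|_{\ell_p}\le\rho^\nu
\]
for every $\rho\le1$ and every family of non-overlapping cubes $Q\subset\Omega$ of side $\rho$. Modulo polynomials, this is a ball of the Besov space $B^{\nu+d/p}_{p,\infty}$. The case $p=\infty$ is the H\"older--Zygmund ball. Define $L_{\rm sim}(p)$ as before, with $\mathcal{B}_p$ in place of $\cF$ and $\alpha=0$.

\begin{theorem}\label{th:besov}
Fix $\gamma\in(0,1)$, and let the design consist of the midpoints of $n$ congruent dyadic cubes partitioning $\Omega$. For large $n$ and all $1\le p\le\infty$,
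\[
L_{\rm sim}(p)\asymp\left(\frac{\min\{p,\log n\}}{n}\right)^{\nu/(2\nu+d)},
\]
with constants depending only on $d,\nu,\sigma$ and $\gamma$.
\end{theorem}

The classical pointwise rate is $n^{-\nu/(2\nu+d)}$ for every $p$. Hence simultaneity has a bounded price exactly when $p<\infty$.

\section{Discussion}

Over a Sobolev-type RKHS ball, an honest band needs a logarithmic factor in its largest length, and Theorem \ref{th:exact} gives that length exactly. It needs none in its typical length. In particular, a location may be selected after seeing the data, such as an estimated minimizer, and the interval there remains valid.

Several questions remain. At a fixed level we bound the ratio in (\ref{price}) but do not find its limit. We have not optimized $A$ and $C_0$ or run simulations, so we make no claim about the sample size at which the new band becomes shorter than a conventional one. The sharp constants are proved for Gaussian errors with known variance. Finally, the argument uses the polynomial decay of the variance in $\lambda$, and it does not cover infinitely smooth kernels.

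\appendix
\section*{Supplementary Material}

We use two standard facts; see \cite{Ver}. The first is Dudley's inequality: for a process with sub-Gaussian increments, the oscillation is at most $C(\text{entropy integral}+u\cdot\text{diameter})$ with probability at least $1-2e^{-u^2}$. The second is Gaussian concentration: if $Z$ is a centered Gaussian process with variances at most one, then
\begin{equation}\label{borell}
\PP\{\sup|Z|\ge\E\sup|Z|+u\}\le e^{-u^2/2},\qquad u\ge0 .
\end{equation}

\section{Supporting Lemmas}

\subsection{Estimates on Cells}

Fix $0<\tau<\min\{1,m-|\alpha|-d/2\}$. For $Q\in\cQ_\mu$ and $h=\mu^{1/(2m)}$, put
\[
N_Q(u):=\sup_{x\in Q}|D^\alpha u(x)|+h^\tau\sup_{x\ne x'\in Q}\frac{|D^\alpha u(x)-D^\alpha u(x')|}{|x-x'|^\tau}.
\]

\begin{lemma}\label{le:cells}
Under Assumption \ref{as:H}, for $\mu\le1$ and $u\in\cH$,
\begin{equation}\label{cells}
\sum_{Q\in\cQ_\mu}N_Q(u)^2\le C\mu^{\delta-1}\big(\|u\|_{L_2}^2+\mu\|u\|_\cH^2\big).
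\end{equation}
Under Assumption \ref{as:X}, the bracket is of order $\|u\|_\mu^2$ whenever $\mu\ge1/n$.
\end{lemma}

\begin{proof}
Extend $u$ to $\mathbb{R}^d$ by an operator that is bounded on both $L_2$ and $H^m$ \cite{Stein}, and put $U(y):=u(hy)$. Then $\|U\|^2_{H^m(\mathbb{R}^d)}\le Ch^{-d}(\|u\|^2_{L_2}+\mu\|u\|_\cH^2)$. Let $\chi\in C_c^\infty$ equal one near the unit cube. We have
\[
\sum_{k\in\mathbb{Z}^d}\|\chi(\cdot-k)U\|_{H^m}^2\le C\|U\|_{H^m}^2,
\]
by the Leibniz rule for integer $m$ and by interpolation otherwise. Apply the embedding $H^m\subset C^{|\alpha|,\tau}$ to each term and rescale. Since $h^{-d-2|\alpha|}=\mu^{\delta-1}$, this gives (\ref{cells}). For the last claim, add $(\mu-1/n)\|u\|_\cH^2$ to both sides of Assumption \ref{as:X}.
\end{proof}

Define
\[
v(\lambda):=n^{-1/2}\lambda^{(\delta-1)/2},\qquad\varrho_\lambda(f)^2:=\lambda\langle(T+\lambda)^{-1}f,f\rangle_\cH\le\|f\|_\cH^2 .
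\]

\begin{lemma}\label{le:sparse}
Suppose Assumptions \ref{as:H} and \ref{as:X} hold. Let $1/n\le\mu\le\lambda\le1$ and $a\ge1$. Write $\sup_Q^*$ for the supremum over $x\in Q$ and $\lambda'\in[\lambda/a,a\lambda]$. With constants that also depend on $a$:
\begin{enumerate}
\item[(a)] $\sum_{Q\in\cQ_\mu}\sup_Q^*b_{\lambda'}(x)^2\le C\mu^{\delta-1}\lambda\,\varrho_\lambda(f)^2$;
\item[(b)] $\sum_{Q\in\cQ_\mu}\sup_Q^*\langle W_{x,\lambda'},\zeta\rangle^2\le C\mu^{\delta-1}n^{-1}|\zeta|^2$ for every $\zeta\in\mathbb{R}^n$;
\item[(c)] $\PP\{\sup_Q^*|Z_{\lambda'}(x)|>u\}\le2\exp\{-cu^2/v(\lambda)^2\}$ for every $Q\in\cQ_\mu$ and $u>0$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $\phi\in\cH$, let $u_{\lambda'}:=(T+\lambda')^{-1}\phi$, so that $\partial_{\lambda'}u_{\lambda'}=-(T+\lambda')^{-2}\phi$. The spectral theorem gives
\begin{equation}\label{spec}
\|u_{\lambda'}\|_\lambda+\lambda\|\partial_{\lambda'}u_{\lambda'}\|_\lambda\le C\langle(T+\lambda)^{-1}\phi,\phi\rangle_\cH^{1/2},\qquad\lambda'\in[\lambda/a,a\lambda].
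\end{equation}
Write $u_{\lambda'}$ as $u_\lambda$ plus the integral of its derivative. By Minkowski's inequality, Lemma \ref{le:cells} and $\|\cdot\|_\mu\le\|\cdot\|_\lambda$,
\[
\sum_{Q\in\cQ_\mu}\sup_{\lambda'}N_Q(u_{\lambda'})^2\le C\mu^{\delta-1}\langle(T+\lambda)^{-1}\phi,\phi\rangle_\cH .
\]
For $\phi=f$ we have $b_{\lambda'}=-\lambda'D^\alpha u_{\lambda'}$, which gives (a). For $\phi=n^{-1}\sum_i\zeta_iK(\cdot,x_i)$ we have $D^\alpha u_{\lambda'}(x)=\langle W_{x,\lambda'},\zeta\rangle$ and
\[
\langle(T+\lambda)^{-1}\phi,\phi\rangle_\cH=\sup_{u\neq0}\frac{\langle\phi,u\rangle_\cH^2}{\|u\|_\lambda^2}\le\frac{|\zeta|^2}n ,
\]
which gives (b).

A cell of $\cQ_\mu$ is covered by at most $2^d$ cells of $\cQ_\lambda$, so for (c) we may take $\mu=\lambda$. Apply Lemma \ref{le:cells} and (\ref{spec}) to the last choice of $\phi$, and take the supremum over unit vectors $\zeta$. On one cell this yields $|W_{x,\lambda'}|\le Cv(\lambda)$ and
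\[
|W_{x,\lambda'}-W_{x',\lambda''}|\le Cv(\lambda)\Big\{\big(|x-x'|\lambda^{-1/(2m)}\big)^\tau+|\lambda'-\lambda''|/\lambda\Big\}.
\]
The entropy integral is therefore $O(v(\lambda))$, and Dudley's inequality gives (c).
\end{proof}

\subsection{Proof of Lemma \ref{le:mod}}

Put
\[
V(\lambda):=\langle(T+\lambda)^{-1}g_x,g_x\rangle_\cH=\sup_{u\ne0}\frac{|D^\alpha u(x)|^2}{\|u\|_\lambda^2}.
\]
For $1/n\le\lambda\le1$, Lemma \ref{le:cells} gives $V(\lambda)\le C\lambda^{\delta-1}$. For the reverse inequality, take $u=\varphi((\cdot-x)/h)$ with $h=\lambda^{1/(2m)}$, where $\varphi$ is smooth, is supported in the ball of radius $1/2$, and has $D^\alpha\varphi(0)=1$. Restrict $u$ to $\Omega$, or periodize it. Then $D^\alpha u(x)=h^{-|\alpha|}$ and $\|u\|_\lambda^2\le Ch^d$. Hence $V(\lambda)\asymp\lambda^{\delta-1}$.

Let $s:=\sigma tn^{-1/2}$ and $\Psi(\lambda):=(s^2+\lambda R^2)V(\lambda)$. The variational formula for $V$ shows that $\omega_x(t)^2\le\Psi(\lambda)$ for every $\lambda>0$. We locate the minimum of $\Psi$.
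\begin{itemize}
\item For $1/n\le\lambda\le1$ and $y:=n\lambda/t^2$, we have $\Psi(\lambda)\asymp(t^2/n)^\delta(y^{\delta-1}+y^\delta)$.
\item For $\lambda<1/n$, we have $\Psi(\lambda)\ge s^2V(1/n)\ge ct^{2(1-\delta)}(t^2/n)^\delta$.
\item For $\lambda>1$, we have $\Psi(\lambda)\ge R^2V(1)\ge c$, because $\lambda V(\lambda)$ is nondecreasing.
\end{itemize}
If $t_0$ and $n$ are large, the minimum is thus attained, has order $(t^2/n)^\delta$, and occurs only at $\lambda\asymp t^2/n$. Let $\lambda=\lambda_x(t)$ be the smallest minimizer, and let $G=G_{x,\lambda}$.

Since $V=\|G\|_n^2+\lambda\|G\|_\cH^2$ and $V'=-\|G\|_\cH^2$, the equation $\Psi'(\lambda)=0$ reads $R\|G\|_n=s\|G\|_\cH$. So $f^*:=RG/\|G\|_\cH$ has $\|f^*\|_n=s$ and is feasible in (\ref{modulus}). Because $f^*$ is a multiple of $G$, we have $D^\alpha f^*(x)=V^{1/2}\|f^*\|_\lambda=\Psi(\lambda)^{1/2}$. Therefore $f^*$ is a maximizer, and
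\[
\omega_x(t)=\langle(T+\lambda)G,f^*\rangle_\cH=s\|G\|_n+\lambda R\|G\|_\cH=tS+B .
\]
Finally, $B/(tS)=\lambda R^2/s^2\asymp1$. \qed

\subsection{Designs Satisfying Assumption \ref{as:X}}\label{sec:designs}

We use (\ref{cells}) with $\alpha=0$ and $\mu=1/n$; it does not rely on Assumption \ref{as:X}.

For a quasi-uniform design, the Voronoi sets in $\Omega$ have volume of order $1/n$ and diameter $O(n^{-1/d})$. Let $\bar u$ equal $u(x_i)$ on the $i$th set. Then $\|\bar u\|_{L_2}\asymp\|u\|_n$, and (\ref{cells}) gives
\[
\|u-\bar u\|_{L_2}^2\le Cn^{-2\tau(1/d-1/(2m))}\big(\|u\|^2_{L_2}+n^{-1}\|u\|_\cH^2\big).
\]
The prefactor tends to zero, which proves the claim.

For a random design, put $\Sigma:=\E T+1/n$. Then (\ref{cells}) gives $\sup_x\|\Sigma^{-1/2}K(\cdot,x)\|_\cH^2\le Cn^{d/(2m)}$. Bernstein's inequality for self-adjoint operators \cite{Minsker} yields
\[
\|\Sigma^{-1/2}(T-\E T)\Sigma^{-1/2}\|=O_\PP\big((n^{d/(2m)-1}\log n)^{1/2}\big)=o_\PP(1).
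\]

\section{Proofs for the Upper and Lower Bounds}\label{sec:pfupper}

\begin{proof}[Proof of Proposition \ref{pr:cover}]
For $Q\in\cQ$, let $j(Q)$ be the largest $j\in\{1,\dots,J\}$ such that $|b_j|\le w/2$ throughout $Q$, and let $j(Q)=0$ if there is none. This index is nonrandom. If $j(Q)=j<J$, then $Q$ is counted by $M_j$. So for every $j\le J$, at most $M_j$ sets have index $j$. On a set of index $j$, the bound $|F_j-F|\le w$ holds throughout with probability at least $1-p_j$, and it implies that $F(x)\in I(x)$ there. A union bound completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:upper}]
Since $1\le z\le\sqrt{2\log n}$, Lemma \ref{le:mod} applies for large $n$, and $w\asymp\mu^{\delta/2}$. Also $A^J\mu\le n^{-1}(\log n)^C\le1$. We use Proposition \ref{pr:cover} with $\cQ=\cQ_\mu$. Until $A$ and $C_0$ are chosen, constants do not depend on them.

\textit{Step 1: the levels $j\ge1$.} Lemma \ref{le:sparse}(a), with $a=1$ and $\lambda=A^{j+1}\mu$, gives
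\begin{equation}\label{Mj}
M_j\le CA^{j+1}\varrho_{A^{j+1}\mu}(f)^2\le CA^{j+1},\qquad0\le j<J .
\end{equation}
Also $M_J\le Cn$. We have
\begin{equation}\label{vj}
v(A^j\mu)=\mu^{\delta/2}t^{-1}A^{-j(1-\delta)/2},
\end{equation}
so Lemma \ref{le:sparse}(c) gives $p_j\le2\exp\{-ct^2A^{j(1-\delta)}\}$ for $j\ge1$. In particular $p_J\le2\exp\{-ct^2A^{1-\delta}\log n\}$. We can therefore fix $A$ so large that, for all $t\ge1$,
\[
\sum_{j=1}^JM_jp_j\le e^{-t^2}\qquad\text{and}\qquad p_J\le2n^{-2}.
\]

\textit{Step 2: the level $j=0$.} Write $S_0(x):=S(x,\lambda_x(t))$. By Lemma \ref{le:mod}, $w-|b_0|\ge tS_0$ and $S_0\asymp v(\mu)$. The process $Z_0/S_0$ has unit variance, and Lemma \ref{le:sparse}(c) gives $\E\sup_Q|Z_0/S_0|\le C_1$. Put $u:=C_0-C_1$. By (\ref{borell}) and (\ref{Mj}),
\[
M_0p_0\le CA\,e^{-(z+u)^2/2}\le CA\,e^{-zu-u^2/2}e^{-z^2/2}.
\]
On the other hand, $\gamma\ge e^{-z^2/2}/(6z)$ for $z\ge1$. So we can fix $C_0$, independently of $z$, such that both $M_0p_0$ and $e^{-t^2}$ are at most $\gamma/2$. This proves part 1. For sub-Gaussian errors, Lemma \ref{le:sparse}(c) still holds and gives $p_0\le2e^{-ct^2}$, which suffices when $t=C_0z$.

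\textit{Step 3: the length.} Put $\beta:=\sum_{j=0}^J|b_j|$. Then
\[
|I(x)|\le2w(x)+2\sum_{j=0}^J|Z_j(x)|+2\beta(x).
\]
By (\ref{conc}), $w(x)\le(1+C_0/z)\omega_x(z)$. By (\ref{vj}),
\[
\sum_j\E|Z_j(x)|\le C\mu^{\delta/2}/t\le C\omega_x(z)/z .
\]
Lemma \ref{le:sparse}(a) and Minkowski's inequality give
\[
\Big(\sum_{Q\in\cQ_\mu}\sup_Q\beta^2\Big)^{1/2}\le C\mu^{\delta/2}\sum_{j=0}^JA^{j/2}\le\mu^{\delta/2}(\log n)^C .
\]
Hence $\beta\le\mu^{\delta/2}/t$ outside at most $(\log n)^{C}$ cells, after enlarging $C$. Each cell has volume at most $\mu^{d/(2m)}$, which proves part 2. The same display gives
\[
\int_\Omega\beta\le C\mu^{d/(4m)}\mu^{\delta/2}(\log n)^C\le\mu^{\delta/2}/t
\]
for large $n$, which proves part 3.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:lower}]
Let $\omega=\omega_x(z)$, which we may assume positive, and let $f^*$ attain it. For $|u|\le\omega$, the function $uf^*/\omega$ lies in $\cF$ and has target value $u$ at $x$. Its vector of design values has norm at most $\sigma z|u|/\omega$. Under this function, $u\in I(x)$ with probability at least $1-\gamma=\Phi(z)$, where $\Phi$ is the standard normal distribution function. By the Neyman--Pearson lemma, $\PP_0\{u\in I(x)\}\ge\Phi(z-z|u|/\omega)$. Integration over $u$ gives
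\[
\E_0|I(x)|\ge2\omega\int_0^1\Phi(zs)\,ds\ge2\omega\Big(1-\frac1z\int_0^\infty\Phi(-y)\,dy\Big).
\]
The last integral equals $(2\pi)^{-1/2}$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{co:fixed}]
Let $L$ be the injective positive operator with $\langle Lu,u\rangle_\cH=\|u\|_{L_2}^2$. Assumption \ref{as:X} gives $(T+\lambda)^{-1}\preceq C(L+\lambda)^{-1}$ for $\lambda\ge1/n$. The spectral theorem then shows that $\varrho:=\varrho_{A^J\mu}(f)\to0$. Since $\varrho_\lambda$ is nondecreasing in $\lambda$, the first inequality in (\ref{Mj}) gives $M_j\le C\varrho^2A^{j+1}$ for $j<J$. With $p_0\le1$ and the bounds of Step 1, we obtain $\sum_jM_jp_j\le C\varrho^2+C/n\to0$.
\end{proof}

\section{Proofs for the Exact Uniform Risk}

Throughout, $\cQ=\cQ_{1/n}$, so that $|\cQ|\asymp n^{d/(2m)}$. The number $\eta\in(0,1)$ is fixed, and $n$ is large.

If $\varepsilon=A'(n^{-1}\log n)^{\delta/2}$ with $A'$ fixed, Lemma \ref{le:mod} gives $t_Q(\varepsilon)^2\asymp(A')^{2/\delta}\log n$ uniformly in $Q$. The sum in (\ref{crit}) is thus larger than one for small $A'$ and smaller than one for large $A'$. Consequently
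\begin{equation}\label{orders}
\varepsilon_n\asymp(n^{-1}\log n)^{\delta/2},\qquad t_Q(\varepsilon)^2\asymp\log n\quad\text{for }\varepsilon\asymp\varepsilon_n .
\end{equation}
For such $\varepsilon$, (\ref{conc}) shows that $\max_{x\in Q}\omega_x(t_Q(\varepsilon))=\varepsilon$ and that $t_Q((1+\eta)\varepsilon)\ge(1+\eta)t_Q(\varepsilon)$.

The sum in (\ref{crit}) is at most one at $(1+\eta)\varepsilon_n$ and exceeds one at $\varepsilon_n/(1+\eta)$. Moving by one more factor $1+\eta$ and using (\ref{orders}), we get, for any constant $C_1$,
\begin{align}
\sum_Q\exp\{-(t_Q(\varepsilon)-C_1)^2/2\}&\le n^{-c\eta}&&\text{for }\varepsilon=(1+\eta)^2\varepsilon_n,\label{above}\\
\sum_Q\exp\{-t_Q(\varepsilon)^2/2\}&\ge n^{c\eta}&&\text{for }\varepsilon=(1+\eta)^{-2}\varepsilon_n.\label{below}
\end{align}

\subsection{The Upper Bound in Theorem \ref{th:exact}}

Let $\varepsilon=(1+\eta)^2\varepsilon_n$ and $f\in\cF$. Denote the biases of $F_-,F_*,F_+$ by $b_-,b_*,b_+$, and their noise terms by $Z_-,Z_*,Z_+$. Lemma \ref{le:mod} gives
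\begin{equation}\label{dual}
B_*+t_QS_*\le\varepsilon .
\end{equation}
Call a cell \emph{active} if $|b_*|$ or $|b_+|$ exceeds $\eta\varepsilon$ at some point assigned to it. By Lemma \ref{le:sparse}(a), there are at most $(\log n)^C$ active cells, and $|b_-|\le Cn^{-\delta/2}\le\eta\varepsilon$ everywhere.

Let $\mathcal{E}$ be the event that
\begin{enumerate}
\item[(i)] $|Z_*|\le t_QS_*$ everywhere;
\item[(ii)] $|Z_+|\le\eta\varepsilon$ everywhere;
\item[(iii)] $|Z_-|\le\eta\varepsilon$ and $|Z_*|\le\eta\varepsilon$ on every active cell.
\end{enumerate}
As in Step 2 above, the expected supremum of $|Z_*|/S_*$ over a cell is at most a constant $C_1$. By (\ref{borell}) and (\ref{above}), (i) fails with probability at most $n^{-c\eta}$. The values of $v(\lambda)$ for $F_+$, $F_*$ and $F_-$ are of order $\varepsilon(\log n)^{-(1+\delta)/2}$, $\varepsilon(\log n)^{-1/2}$ and $\varepsilon(\log n)^{-\delta/2}$. Apply Lemma \ref{le:sparse}(c) to all cells for (ii), and to the active cells for (iii). This gives, uniformly in $f$,
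\begin{equation}\label{badE}
\PP(\mathcal{E}^c)\le\exp\{-c_\eta(\log n)^\delta\}.
\end{equation}

We now bound the error of (\ref{est}) on $\mathcal{E}$.

\textit{Case 1: the cell is not active.} Here $|F_+-F|\le2\eta\varepsilon$ and $|F_*-F|\le t_QS_*+\eta\varepsilon$. So the first line of (\ref{est}) applies, and $|\tilde F-F|\le(\frac12+2\eta)\varepsilon$.

\textit{Case 2: the cell is active.} Here $|F_--F|\le2\eta\varepsilon$, which settles the second line of (\ref{est}). If the first line applies, then (\ref{dual}) and (iii) give
\[
|F_+-F|\le|F_+-F_*|+|F_*-F|\le t_QS_*+3\eta\varepsilon+B_*+\eta\varepsilon\le(1+4\eta)\varepsilon .
\]
Hence $|F_--F_+|\le(1+6\eta)\varepsilon$, so that $|\tilde F-F_-|\le(\frac12+6\eta)\varepsilon$. Therefore $|\tilde F-F|\le(\frac12+8\eta)\varepsilon$.

Thus $\|\tilde F-F\|_{L_\infty}\le(\frac12+8\eta)\varepsilon$ on $\mathcal{E}$. Letting $\eta$ decrease slowly to zero proves part 2.

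For the risk, note that $\tilde F$ always lies between $F_-$ and $F_+$. By Lemma \ref{le:sparse}(a) and (c), the uniform errors of these two estimators have root mean square at most $n^{-\delta/2}(\log n)^C$. By (\ref{badE}) and the Cauchy--Schwarz inequality, $\mathcal{E}^c$ contributes $o(\varepsilon_n)$. This proves the upper bound in part 1.

\subsection{The Lower Bound in Theorem \ref{th:exact}}

Now let $\varepsilon=(1+\eta)^{-2}\varepsilon_n$ and $t_Q=t_Q(\varepsilon)$. Choose $x_Q\in Q$ with $\omega_{x_Q}(t_Q)=\varepsilon$, and let $f_Q\in\cF$ be the maximizer from Lemma \ref{le:mod}. Then $D^\alpha f_Q(x_Q)=\varepsilon$. The vector $\theta_Q:=\sigma^{-1}(f_Q(x_i))_{i\le n}$ has norm $t_Q$ and is a positive multiple of $W_Q:=W_{x_Q,\lambda_{x_Q}(t_Q)}$.

\textit{Step 1: a nearly orthogonal subfamily.} Lemma \ref{le:mod} gives $|W_Q|^2\asymp n^{-\delta}(\log n)^{\delta-1}$. Lemma \ref{le:sparse}(b) gives $\sum_Q\langle W_Q,\zeta\rangle^2\le Cn^{-\delta}|\zeta|^2$. Taking $\zeta=\theta_{Q'}$, we get
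\[
\sum_Q\langle\theta_Q,\theta_{Q'}\rangle^2\le C(\log n)^3\qquad\text{for every }Q' .
\]
Join two distinct cells if $\langle\theta_Q,\theta_{Q'}\rangle>1/\log n$. This graph has degree at most $C(\log n)^5$, so it can be properly colored with $O((\log n)^5)$ colors. By (\ref{below}), some color class $\cQ'$ satisfies
\[
D:=\sum_{Q\in\cQ'}e^{-t_Q^2/2}\ge n^{c\eta/2}.
\]

\textit{Step 2: the mixture cannot be detected.} Give $f_Q$ the prior mass $\pi_Q:=e^{-t_Q^2/2}/D$ for $Q\in\cQ'$. Let $\xi:=(y_i/\sigma)_{i\le n}$ and $L_Q:=\exp\{\langle\theta_Q,\xi\rangle-t_Q^2/2\}$. The likelihood ratio of the mixture with respect to $\PP_0$ is $L:=\sum\pi_QL_Q$. With $u:=(\log n)^{1/4}$, define
\[
\tilde L:=\sum_{Q\in\cQ'}\pi_QL_Q\mathbf{1}\{\langle\theta_Q,\xi\rangle\le t_Q^2+t_Qu\}.
\]
Then $\tilde L\le L$ and $\E_0\tilde L=\Phi(u)\to1$. For $Q\ne Q'$ in $\cQ'$, we have $\E_0L_QL_{Q'}=e^{\langle\theta_Q,\theta_{Q'}\rangle}\le e^{1/\log n}$. On the truncation event, $L_Q\le e^{t_Q^2/2+t_Qu}$. Therefore
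\[
\E_0\tilde L^2\le e^{1/\log n}+\sum_Q\pi_Q^2e^{t_Q^2/2+t_Qu}\le e^{1/\log n}+\frac{\exp\{C(\log n)^{3/4}\}}D\to1 .
\]
It follows that $\E_0|L-1|\to0$.

\textit{Step 3: conclusions.} For any estimator $\tilde F$, put $Y^*:=\|\tilde F\|_{L_\infty}$. Its loss is $Y^*$ at $f=0$ and at least $(\varepsilon-Y^*)_+$ at each $f_Q$. Twice the maximal risk is thus at least
\[
\E_0\big[Y^*+L(\varepsilon-Y^*)_+\big]\ge\varepsilon\,\E_0\min\{1,L\}=(1-o(1))\varepsilon .
\]
Since $\eta$ is arbitrary, this completes part 1.

For an honest band, the event that $\varepsilon\in I(x_Q)$ for some $Q\in\cQ'$ has probability at least $1-\gamma$ under the mixture. By Step 2, it has probability at least $1-\gamma-o(1)$ under $\PP_0$. Under $\PP_0$, all the intervals also contain zero with probability at least $1-\gamma$. When both events occur, some interval has length at least $\varepsilon$. This proves part 3. \qed

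\subsection{Proof of Corollary \ref{co:torus}}

Split $u\in\cH$ into the frequencies with $|k|_\infty<M/2$ and a remainder. On the first part the empirical and $L_2$ norms agree. Both norms of the remainder are at most $CM^{-m}\|u\|_\cH$; for the empirical norm, group the frequencies modulo $M$ and apply the Cauchy--Schwarz inequality. Hence
\[
\big|\|u\|_n-\|u\|_{L_2}\big|\le Cn^{-m/d}\|u\|_\cH=o(n^{-1/2})\|u\|_\cH .
\]
This gives Assumption \ref{as:X}. Together with (\ref{conc}), it also shows that replacing $\|f\|_n$ by $\|f\|_{L_2}$ in (\ref{modulus}) changes $\omega_x(t)$ by a factor $1+o(1)$, uniformly in $x$ and $t\ge1$.

After this replacement, the proof of Lemma \ref{le:mod} applies with
\[
V(\lambda)=\sum_{k\in\mathbb{Z}^d}\frac{(2\pi k)^{2\alpha}}{1+\lambda(1+|2\pi k|^2)^m}\sim\kappa\lambda^{\delta-1}\qquad(\lambda\to0).
\]
The function $(s^2+\lambda R^2)\kappa\lambda^{\delta-1}$ is minimized at $\lambda=(1-\delta)s^2/(\delta R^2)$. So, uniformly in $x$ and $t^2\asymp\log n$,
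\[
\omega_x(t)^2\sim\frac{\kappa}{\delta^\delta(1-\delta)^{1-\delta}}R^{2(1-\delta)}\Big(\frac{\sigma^2t^2}n\Big)^\delta .
\]
All the $t_Q(\varepsilon_n)$ are therefore asymptotically equal, and (\ref{crit}) forces $t_Q(\varepsilon_n)^2\sim2\log|\cQ|\sim(d/m)\log n$. Theorem \ref{th:exact} now gives the result. \qed

\section{Proof of Theorem \ref{th:besov}}

Put $q:=\min\{p,\log n\}$. Choose a dyadic $h\asymp(q/n)^{1/(2\nu+d)}$, so that $nh^{2\nu+d}\asymp q$. Let $\cQ$ be the partition of $\Omega$ into $N=h^{-d}$ dyadic cubes. Then $N\ge n^{c_0}$ for some $c_0>0$, and $nh^d\to\infty$.

\subsection{Upper Bound}

Let $J\ge0$ be the least integer with $q2^{Jd}\ge\log n$. Let $F_j$ be the least squares fit by polynomials of degree less than $\ell$ on each dyadic cube of side $2^jh$. On such a cube $Q'$, the normalized empirical norm of these polynomials is equivalent to their uniform norm. It follows that $\sup_{Q'}|b_j|\le C_2E(f,Q')$ and
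\[
\PP\Big\{\sup_{Q'}|Z_j|>u\Big\}\le2\exp\{-cu^2nh^d2^{jd}\}.
\]

Apply Proposition \ref{pr:cover} with $w=Ah^\nu$, where $A\ge2C_2$. Then $|b_0|\le w/2$, and $p_j\le2\exp\{-cA^2q2^{jd}\}$ for all $j\ge0$. If $J\ge1$, then $p=q$. In that case Markov's inequality gives $M_j\le2^{(j+1)(d+\nu p)}$ for $j<J$. Also $M_J\le n$ and $p_J\le2n^{-cA^2}$. So $\sum_jM_jp_j\le\gamma$ when $A$ is a large constant, and the band is honest.

For its length, we have $\sum_j\E|Z_j(x)|\le C(nh^d)^{-1/2}\le Ch^\nu$. If $J=0$, the bias is $O(h^\nu)$ everywhere. Otherwise, put $y:=(\log n)/p>1$. Then $2^{Jd}\le2^dy$ and $h^{d/p}\le e^{-c_0y}$, so
\[
\sum_j\int_\Omega|b_j|\le\sum_j\|b_j\|_{L_p}\le C(2^Jh)^{\nu+d/p}\le Ch^\nu y^{(\nu+d)/d}e^{-c_0y}\le Ch^\nu .
\]
Hence $L_{\rm sim}(p)\le Ch^\nu$.

\subsection{Lower Bound}

Take a smooth $\varphi$ with $0\le\varphi\le1$ that is supported in $(0,1)^d$ and equals one on $[\frac14,\frac34]^d$. Let $\varphi_i$ be its rescaled copy on the $i$th cube of $\cQ$. We call the copy of $[\frac14,\frac34]^d$ the \emph{core} of that cube.

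Put $c_1:=c_0/2$ and $k:=K_0e^{c_1q}$, where $K_0\geq1$ is a large constant. Then $k\le N/2$ for large $n$. Consider the prior
\[
f_\theta:=\beta\sum_{i=1}^N\theta_i\varphi_i,\qquad\beta:=c_2h^\nu,
\]
where the $\theta_i$ are independent Bernoulli$(k/N)$ variables. The small constant $c_2$ is chosen after $K_0$.

\textit{Step 1: the prior mostly lies in $\mathcal{B}_p$.} By Chebyshev's inequality, $\sum\theta_i\le2k$ with probability at least $1-1/K_0$. On this event, consider non-overlapping cubes of side $\rho$. If $\rho\ge h$, at most $Ck$ of them meet the support of $f_\theta$, and $E(f_\theta,Q)\le\beta$ on each. If $\rho<h$, at most $Ck(h/\rho)^d$ of them meet it, and $E(f_\theta,Q)\le C\beta(\rho/h)^\ell$. Since $k^{1/p}\le K_0e^{c_1}$ and $\ell\ge\nu+d/p$, in both cases the $\ell_p$ norm is at most $CK_0c_2\rho^\nu$. So $f_\theta\in\mathcal{B}_p$ when $c_2$ is small.

\textit{Step 2: the posterior stays uncertain in most cubes.} Given the data, the $\theta_i$ are independent, with odds $L_ik/(N-k)$. Here
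\[
\log L_i=r\xi_i+(\theta_i-\tfrac12)r^2,
\]
where the $\xi_i$ are independent standard normal variables and $r$ is the signal-to-noise ratio of one bump. We have $r\le\beta(nh^d)^{1/2}/\sigma\le Cc_2\sqrt q$, so $2r+r^2/2\le c_1q$ for small $c_2$.

Call $i$ \emph{typical} if $|\log L_i|\le c_1q$. This holds whenever $|\xi_i|\le2$. So with probability $1-o(1)$, at least $3N/4$ indices are typical. For a typical $i$, each value of $\theta_i$ has posterior probability at least $\frac12(k/N)e^{-c_1q}=K_0/(2N)$.

\textit{Step 3: most intervals must be long.} Given an honest band, call $i$ \emph{short} if the average of $|I(x)|$ over the $i$th core is less than $\beta$. Some interval in that core then excludes $0$ or $\beta$, so coverage rules out one value of $\theta_i$. If at least $N/4$ indices are both short and typical, the posterior probability of coverage is at most
\[
(1-K_0/(2N))^{N/4}\le e^{-K_0/8}.
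\]
The overall probability of coverage is at least $1-\gamma-1/K_0$. Therefore, with probability at least
\[
1-\gamma-2/K_0-e^{-K_0/8}-o(1),
\]
we have $f_\theta\in\mathcal{B}_p$ and fewer than $N/2$ indices are short. For large $K_0$, this probability exceeds $(1-\gamma)/2$. On this event $\int_\Omega|I(x)|dx\ge2^{-d-1}\beta$. Hence $L_{\rm sim}(p)\ge ch^\nu$. \qed

\end{document}
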